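\documentclass[leqno,12pt]{amsart}
\usepackage{amssymb,amsmath,enumerate,hyperref}
\usepackage[margin=22mm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\RN}{\mathbb R^N}
\newcommand{\HD}{H^p_{\mathrm{Dunkl}}}
\newcommand{\HH}{\mathbb H^p_{\mathrm{Dunkl}}}
\newcommand{\bN}{\mathbf N}
\newcommand{\eps}{\varepsilon}
\newcommand{\supp}{\operatorname{supp}}

\begin{document}

\title[Euclidean structure of Dunkl Hardy spaces]{$H^p$ spaces in the Dunkl setting:\\ a weighted Euclidean description and the range\\ of the Riesz transform characterization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $dw=w\,dx$ be the measure on $\RN$ attached to a root system and a nonnegative multiplicity function, and let $0<p\leq1$. Dziuba\'nski and Hejna-{\L}y\.zwa described the Hardy space $\HD$ by Coifman--Weiss-type atoms. We strengthen their theorem by showing that $\HD$ is the classical weighted Hardy space $H^p(w^{1-p}dx)$. We then prove that $\HD$ is characterized by the Dunkl--Riesz transforms of order at most $m$, or by conjugate harmonic systems of order $m$, if and only if the corresponding statement holds for the classical space $H^p(\RN)$. The admissible range of $p$ is therefore independent of the root system and of the multiplicity. It contains every $p>(N-1)/(N+m-1)$, where $N$ is the Euclidean dimension, and so every $p$ when $N=1$. For $m=1$ and $N\geq2$ it extends strictly below the Stein--Weiss exponent $(N-1)/N$.
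\end{abstract}

\maketitle

\section{Introduction and main results}

Fix a root system $\mathcal R$ in $\RN$ with reflection group $G$, and a multiplicity function $k\geq0$. We write $dw=w\,dx$ for the associated measure, $\bN$ for its homogeneous dimension, $T_j$ for the Dunkl operators, and $H_t=e^{t\Delta_k}$ for the Dunkl heat semigroup. In the Dunkl setting a function $f$ is always identified with the distribution $\varphi\mapsto\int f\varphi\,dw$.

The classical spaces $H^p(\RN)$ were introduced by Stein and Weiss \cite{SW} through conjugate harmonic functions. Descriptions by maximal functions, square functions and atoms came later \cite{FS,CW}. In the Dunkl setting the theory for $p<1$ starts from the square function \cite{DHL1}.

\begin{definition}
Let $0<p\leq1$. The space $\HH$ consists of those $f\in L^2(dw)$ for which
\[
 Sf(x)=\Big(\int_0^\infty\!\!\int_{|x-y|<t}|t^2\Delta_kH_{t^2}f(y)|^2\frac{dw(y)}{w(B(x,t))}\frac{dt}t\Big)^{1/2}
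\]
lies in $L^p(dw)$. Its completion in the quasi-norm $\|Sf\|_{L^p(dw)}$ is $\HD$.

Let $1\leq q\leq\infty$, $q>p$, and $s_p=\lfloor\bN(1/p-1)\rfloor$. A $({\rm CW},p,q)$-atom is a function $a$ supported in a Euclidean ball $B$, with $\|a\|_{L^q(dw)}\leq w(B)^{1/q-1/p}$ and $\int aP\,dw=0$ for all polynomials $P$ of degree at most $s_p$. The sums $\sum\lambda_ja_j$ in $\mathcal S'(\RN)$ of such atoms form the space $H^p_{{\rm CW},q}$, with quasi-norm $\inf\|(\lambda_j)\|_{\ell^p}$.
\end{definition}

The space $\HD$ embeds continuously in $\mathcal S'(\RN)$ \cite{DHL1}. Dziuba\'nski and Hejna-{\L}y\.zwa \cite[Theorem 1.4]{DHL2} proved that, with equivalent quasi-norms,
\begin{equation}\label{eq:source}
 \HD=H^p_{{\rm CW},2}=H^p_{{\rm CW},\infty},\qquad 0<p\leq1.
\end{equation}
Our aim is to extend this chain of equalities to the remaining classical descriptions, and to decide for which $p$ each of them is valid. The first step identifies $\HD$ with a space from Euclidean analysis.

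\begin{definition}
The space $H^p_{\max}$ consists of all $f\in\mathcal S'(\RN)$ with $\sup_{t>0}|H_tf|\in L^p(dw)$. For a weight $v$, the classical weighted space $H^p(v\,dx)$ consists of all $f\in\mathcal S'(\RN)$ for which
\[
 M_0f(x)=\sup_{t>0}\big|\big\langle f,(4\pi t)^{-N/2}e^{-|x-\cdot|^2/4t}\big\rangle\big|
\]
lies in $L^p(v\,dx)$. The quasi-norms are those of the maximal functions.
\end{definition}

\begin{theorem}\label{thm:A}
Let $0<p\leq1\leq q\leq\infty$ and $p<q$. As subspaces of $\mathcal S'(\RN)$, and with equivalent quasi-norms,
\[
 \HD=H^p_{{\rm CW},q}=H^p_{\max}=H^p(w^{1-p}dx).
\]
\end{theorem}

Thus a function $f$ belongs to $\HD$ exactly when the product $fw$ belongs, in the usual sense, to the Hardy space with weight $w^{1-p}$.

We turn to conjugate functions. Let $R_j$ be the Dunkl multiplier with symbol $-i\xi_j/|\xi|$. For a word $J=(j_1,\dots,j_l)$ of length $|J|=l$ in the letters $1,\dots,N$, put $R_J=R_{j_1}\cdots R_{j_l}$, with $R_\emptyset$ the identity. The classical operators with the same symbols are denoted by $R^0_J$. Let $\mathcal L=\partial_t^2+\Delta_k$.

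\begin{definition}
A conjugate system of order $m\geq1$ is a family $F=(u_J)_{|J|\leq m}$ of smooth functions on $\mathbb R^{1+N}_+=(0,\infty)\times\RN$ such that
\begin{equation}\label{eq:CR}
 \mathcal Lu_J=0,\qquad \partial_tu_{jJ}=T_ju_J\quad(|J|<m),\qquad \partial_tu_\emptyset+\sum_{j=1}^NT_ju_j=0.
\end{equation}
It belongs to $\mathcal H^p_m$ if $\|F\|_{\mathcal H^p_m}=\sup_{t>0}\|F(t,\cdot)\|_{L^p(dw)}<\infty$.
\end{definition}

The following theorem is our main result.

\begin{theorem}\label{thm:B}
Let $0<p\leq1$ and $m\geq1$. For every root system in $\RN$ and every $k\geq0$, the following are equivalent.
\begin{enumerate}[\rm(a)]
\item In the classical setting, $\|g\|_{H^p(\RN)}\leq C\sum_{|J|\leq m}\|R_J^0g\|_{L^p(dx)}$ for all $g\in H^p(\RN)\cap L^2(dx)$.
\item For all $f\in L^2(dw)$, with infinite values allowed,
\[
 \|Sf\|_{L^p(dw)}\asymp\sum_{|J|\leq m}\|R_Jf\|_{L^p(dw)}.
\]
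\item The limit $\lim_{t\to0}u_\emptyset(t,\cdot)$ exists in $\mathcal S'(\RN)$ for every $F\in\mathcal H^p_m$, and it defines an isomorphism of $\mathcal H^p_m$ onto $\HD$.
\end{enumerate}
\end{theorem}

Condition (a) involves neither $\mathcal R$ nor $k$. It yields the following explicit ranges.

\begin{corollary}\label{cor:C}
Statements {\rm(b)} and {\rm(c)} hold for all $\mathcal R$ and $k\geq0$ in each of these cases:
\begin{enumerate}[\rm(i)]
\item $\frac{N-1}{N+m-1}<p\leq1$; in particular, $N=m=1$ and $0<p\leq1$;
\item $N\geq2$, $m=1$, and $\frac{N-1}N-\eps_N<p\leq1$, where $\eps_N>0$ depends only on $N$.
\end{enumerate}
\end{corollary}

\begin{remark}
Some restriction on $p$ is needed in general: by Wolff's counterexamples \cite{Wolff}, the first-order theory in $\mathbb R^3_+$ breaks down for small $p$; see also \cite{AK}. For $N\geq2$ we do not compute the threshold in {\rm(a)}. Theorem~\ref{thm:B} shows that this is a purely Euclidean problem. Part {\rm(ii)} rests on a Euclidean statement, Proposition~\ref{prop:below}, which we prove in full but for which we make no claim of priority.
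\end{remark}

For $p=1$, the characterizations by conjugate systems, Riesz transforms and maximal functions are due to Anker, Dziuba\'nski and Hejna \cite{ADH}; see also \cite{Dz,DH2}. For that exponent Theorem~\ref{thm:A} is essentially known from \cite{ADH,DH1} and the comparison of weighted and unweighted BMO in \cite{MW}. For $p>\bN/(\bN+1)$, Bui \cite{Bui} obtained the atomic description and noted that the heat maximal characterization follows from \cite{SY}. Conjugate systems and Riesz transforms with $p<1$ have been studied in dimension one, in the Bessel and Dunkl settings, for $p>(\bN-1)/\bN$ \cite{MS,YY,LL,Hu}. That range shrinks to the point $1$ as $k\to\infty$.

The method of \cite{MS,LL,Dz,ADH} is subharmonicity of a power of $|F|$, and the admissible power depends on $k$. We do not use Dunkl subharmonicity. Inside a Weyl chamber, \eqref{eq:CR} is a lower-order perturbation of the Euclidean system, so (a) gives a local estimate there. A compactness argument based on unique continuation then controls $F$ near the walls by its boundary values away from the walls.

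Sections~\ref{sec:prelim} and~\ref{sec:aux} contain background and auxiliary estimates, and Theorem~\ref{thm:A} is proved in Section~\ref{sec:A}. We study perturbed Euclidean systems in Section~\ref{sec:pert} and use them in Section~\ref{sec:suff} to derive (b) and (c) from (a). The converse implications are in Section~\ref{sec:nec}, and Corollary~\ref{cor:C} is proved in Section~\ref{sec:below}.

\section{Dunkl analysis}\label{sec:prelim}

\subsection{Dunkl theory}
General references are \cite{Dunkl,Rosler}. Roots are normalized by $|\alpha|^2=2$, and $\sigma_\alpha$ is the reflection in $\alpha^\perp$. We assume $\mathcal R\neq\emptyset$; the classical case is $k\equiv0$. Put
\[
 \omega_t(x)=\prod_{\alpha\in\mathcal R}(|\langle x,\alpha\rangle|+t)^{k(\alpha)},\qquad w=\omega_0,\qquad \bN=N+\sum_{\alpha\in\mathcal R}k(\alpha).
\]
For $t>0$ and $\lambda\geq1$,
\begin{equation}\label{eq:vol}
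 w(B(x,t))\asymp t^N\omega_t(x)\geq t^{\bN},\qquad w(B(x,\lambda t))\leq C\lambda^{\bN}w(B(x,t)).
\end{equation}
We write $\mathcal O(A)$ for the $G$-orbit of a set $A$, and $d(x,y)=\min_{\sigma\in G}|\sigma x-y|$.

Fix an open Weyl chamber $\mathcal C$, with positive roots $\mathcal R_+$. Every orbit meets $\overline{\mathcal C}$ exactly once, and $d(x,y)=|x-y|$ for $x,y\in\overline{\mathcal C}$. The distance from $x\in\overline{\mathcal C}$ to the walls is $\delta(x)=\min_{\alpha\in\mathcal R_+}\langle x,\alpha\rangle/\sqrt2$.

The Dunkl operators and the Dunkl Laplacian $\Delta_k=\sum T_j^2$ are
\begin{equation}\label{eq:T}
\begin{split}
 T_jf(x)&=\partial_jf(x)+\sum_{\alpha\in\mathcal R}\frac{k(\alpha)}2\alpha_j\frac{f(x)-f(\sigma_\alpha x)}{\langle x,\alpha\rangle},\\
 \Delta_kf(x)&=\Delta f(x)+\sum_{\alpha\in\mathcal R}k(\alpha)\Big(\frac{\partial_\alpha f(x)}{\langle x,\alpha\rangle}-\frac{f(x)-f(\sigma_\alpha x)}{\langle x,\alpha\rangle^2}\Big).
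\end{split}
\end{equation}
The $T_j$ commute, are skew-symmetric in $L^2(dw)$, and satisfy $T_j(f\circ\sigma)=\sum_i\sigma_{ij}(T_if)\circ\sigma$ for $\sigma\in G$. Moreover (see \cite[(6.4)]{DHL1}),
\begin{equation}\label{eq:Tbound}
 \|\Delta_k^nf\|_\infty\leq C_n\sum_{|\beta|=2n}\|\partial^\beta f\|_\infty,\qquad \supp\Delta_k^nf\subseteq\mathcal O(\supp f).
\end{equation}

\subsection{The Dunkl transform and heat-kernel estimates}
The Dunkl transform $\mathcal F$ is unitary on $L^2(dw)$, is an automorphism of $\mathcal S(\RN)$, maps $L^1(dw)$ into bounded continuous functions, and turns $T_j$ into multiplication by $i\xi_j$. The kernel $h_t$ of $H_t$ is positive and symmetric, has integral $1$, and satisfies \cite[Theorem 4.1]{ADH}
\begin{equation}\label{eq:heat}
 |\partial_x^\beta\partial_y^\gamma h_{t^2}(x,y)|\leq C_{\beta,\gamma}\,t^{-|\beta|-|\gamma|}\,w(B(x,t))^{-1}e^{-c\,d(x,y)^2/t^2}.
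\end{equation}
So $H_tf(x)=\langle f,h_t(x,\cdot)\rangle$ is defined for $f\in\mathcal S'(\RN)$. The operator $\mathcal L$ is itself a Dunkl Laplacian on $\mathbb R^{1+N}$, with measure $d\mu=dt\,dw$, and these facts apply to it. The Poisson semigroup is $P_t=e^{-t\sqrt{-\Delta_k}}$. By subordination, $\sup_t|P_tf|\leq\sup_t|H_tf|$ for $f\in L^2(dw)$.

\subsection{Known results on Hardy spaces}
Besides \eqref{eq:source} and the standard theory of $H^p(\RN)$ \cite{FS}, we use two results.
\begin{enumerate}
\item[(H1)] For $0<p\leq1$, each $R_J$ is bounded on $\HH$. This is a case of the multiplier theorem \cite[Theorem 1.2]{DHL1}.
\item[(H2)] Let $v\in A_\infty$ and $0<p\leq1$. Replacing the Gaussian in $M_0$ by any Schwartz function of integral $1$ gives an equivalent quasi-norm on $H^p(v\,dx)$. Given $s$, every $f\in H^p(v\,dx)$ is a sum $\sum\lambda_jA_j\,dx$ in $\mathcal S'$ with $\sum|\lambda_j|^p\leq C\|f\|^p_{H^p(v\,dx)}$, where $A_j$ is supported in a ball $B_j$, $|A_j|\leq v(B_j)^{-1/p}$, and $\int A_jx^\beta dx=0$ for $|\beta|\leq s$. See \cite{ST}.
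\end{enumerate}
From now on $v=w^{1-p}$. This is the weight of the multiplicity $(1-p)k$, so \eqref{eq:vol} gives $v(B)\asymp|B|^pw(B)^{1-p}$. The supremum of $w$ or $v$ over a ball is comparable to its mean, so both weights are in $A_\infty$.

\section{Auxiliary estimates}\label{sec:aux}

For a function $u$ on $\mathbb R^{1+N}_+$ let $u^+(x)=\sup_{t>0}|u(t,x)|$. For points $X=(t,x)$ and $Y=(s,y)$, a function $\Phi\geq0$, and a parameter $K>0$, put
\begin{equation}\label{eq:rho}
 \varrho(X,Y)=\frac{\max(t,s)+d(x,y)}{\min(t,s)},\qquad \Phi^\sharp(X)=\sup_Y\varrho(X,Y)^{-K}\Phi(Y).
\end{equation}

\begin{lemma}\label{lem:absorb}
If $\Phi^\sharp$ is finite and $\Phi\leq\Gamma+\frac12\Phi^\sharp$, where $\Gamma\geq0$, then $\Phi\leq\Phi^\sharp\leq2\Gamma^\sharp$.
\end{lemma}

\begin{proof}
The function $\varrho$ is the product of $\max(1,t/s)$ and $\max(1,s/t)+d(x,y)/t$. Both factors are submultiplicative, so $\varrho(X,Z)\leq\varrho(X,Y)\varrho(Y,Z)$. Also $\varrho(X,X)=1$. Hence $(\Phi^\sharp)^\sharp=\Phi^\sharp$, and $\Phi^\sharp\leq\Gamma^\sharp+\frac12\Phi^\sharp$.
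\end{proof}

\begin{lemma}\label{lem:interior}
Let $0<r\leq1$. If $u$ is smooth and $\mathcal Lu=0$ near the closure of $\mathcal O(B(X,\rho))\subset\mathbb R^{1+N}$, then
\[
 \rho^{|\beta|}|\partial^\beta u(X)|\leq C_{\beta,r}\Big(\frac1{\mu(B(X,\rho))}\int_{\mathcal O(B(X,\rho))}|u|^rd\mu\Big)^{1/r}.
\]
In particular, if $\mathcal Lu=0$ in $\mathbb R^{1+N}_+$, then
\begin{equation}\label{eq:decay}
 |\partial^\beta u(t,x)|\leq C_\beta\,t^{-|\beta|-\bN/p}\sup_{s>0}\|u(s,\cdot)\|_{L^p(dw)}.
\end{equation}
\end{lemma}

\begin{proof}
By dilation we may take $\rho=1$. Let $\chi$ be a fixed bump function translated to $X$, supported in $B(X,1)$ and equal to $1$ on $B(X,1/2)$. Put $\eta=1-\prod_{\sigma\in G}(1-\chi\circ\sigma)$. Since $\eta$ is $G$-invariant, \eqref{eq:T} gives $\mathcal L(\eta g)=\eta\mathcal Lg+2\nabla\eta\cdot\nabla g+g\mathcal L\eta$.

Let $\mathbf h_s=\mathbf h_s(X',\cdot)$ be the heat kernel of $\mathcal L$. We have $\eta u=e^{\mathcal L}(\eta u)-\int_0^1e^{s\mathcal L}\mathcal L(\eta u)\,ds$ and $\int u\,\mathcal L(\eta\mathbf h_s)\,d\mu=0$. Therefore, for $X'$ near $X$,
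\[
 u(X')=\int\mathbf h_1\eta u\,d\mu+\int_0^1\!\!\int u\,(2\nabla\eta\cdot\nabla\mathbf h_s+\mathbf h_s\mathcal L\eta)\,d\mu\,ds.
\]
The last integrand is supported at orbit distance between $1/2$ and $1$ from $X$. Differentiating in $X'$ and using \eqref{eq:vol}, \eqref{eq:Tbound} and \eqref{eq:heat}, we obtain the case $r=1$.

For $r<1$ we iterate as in \cite{FS}. Let $A$ be the mean of $|u|^r$ in the statement, and let $M(\tau)$ be the supremum of $|u|$ on $\mathcal O(B(X,\tau))$. The case $r=1$ gives $M(\tau)\leq C(\tau'-\tau)^{-\bN-1}M(\tau')^{1-r}A$ for $\tau<\tau'\leq1$. Iteration along $\tau_n=1-2^{-n}$ yields $M(1/2)^r\leq CA$. Now apply the case $r=1$ with radius $1/2$.
\end{proof}

\begin{lemma}\label{lem:taylor}
Let $\theta\in C^n(0,1]$ satisfy $|\theta(s)|+|\theta^{(n)}(s)|\leq As^{-\lambda}$, where $0\leq\lambda<n$. Then $\theta(0+)$ exists and $|\theta(0+)|\leq CA$.
\end{lemma}

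\begin{proof}
By interpolation on $[1/2,1]$, we have $|\theta^{(j)}(1)|\leq CA$ for $j<n$. In Taylor's formula at $1$, the integrand of the remainder is dominated by the integrable function $As^{n-1-\lambda}$.
\end{proof}

\section{Proof of the weighted Euclidean characterization}\label{sec:A}

Fix $\varphi\in C_c^\infty(B(0,1))$ with $\int\varphi\,dx=1$, and put $\varphi_{t,x}(y)=\varphi((x-y)/t)$. For $f\in\mathcal S'(\RN)$ let
\[
 \mathcal Nf(z)=\sup_{|x-z|<t}\frac{|\langle f,\varphi_{t,x}\rangle|}{t^N\omega_t(x)}.
\]

\begin{lemma}\label{lem:tent}
We have $\|f\|_{H^p(v\,dx)}\leq C\|\mathcal Nf\|_{L^p(dw)}$.
\end{lemma}

\begin{proof}
Assume that the right side is finite. The sets $\Omega_j=\{\mathcal Nf>2^j\}$, $j\in\mathbb Z$, are open and proper. Let $r_j(x)=\operatorname{dist}(x,\Omega_j^c)$. Suppose that $2^j<|\langle f,\varphi_{t,x}\rangle|/(t^N\omega_t(x))\leq2^{j+1}$. Then $B(x,t)\subseteq\Omega_j$, so $t\leq r_j(x)$. Since $\omega_t$ increases with $t$,
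\[
 \sup_{t>0}|t^{-N}\langle f,\varphi_{t,x}\rangle|^p\,w(x)^{1-p}\leq\sum_j2^{(j+1)p}\chi_{\Omega_j}(x)\,\omega_{r_j(x)}(x).
\]
By \eqref{eq:vol}, $\omega_{r_j(x)}(x)\leq Cr_j(x)^{-N}w(B(x,r_j(x)/2))$. Every $y$ in the last ball satisfies $y\in\Omega_j$, $r_j(y)\asymp r_j(x)$ and $|x-y|\leq r_j(y)$. So Fubini's theorem gives $\int_{\Omega_j}\omega_{r_j(x)}(x)\,dx\leq Cw(\Omega_j)$. Sum over $j$ and use (H2).
\end{proof}

\begin{proposition}\label{prop:max}
Let $0<p\leq1$.
\begin{enumerate}[\rm(i)]
\item If $f\in H^p_{\max}$ and $u(t,x)=H_{t^2}f(x)$, then $\|\mathcal Nf\|_{L^p(dw)}\leq C\|u^+\|_{L^p(dw)}$.
\item If $\mathcal Lu=0$ in $\mathbb R^{1+N}_+$ and $u^+\in L^p(dw)$, then $f=\lim_{t\to0}u(t,\cdot)$ exists in $\mathcal S'(\RN)$ and satisfies the same inequality.
\end{enumerate}
\end{proposition}

\begin{proof}
Put $r=p/2$ and
\[
 \Gamma(t,x)=\frac1{w(B(x,t))}\int e^{-d(x,y)/t}u^+(y)^rdw(y),\qquad
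 \mathfrak m(z)=\sup_{\tau>0}\frac1{w(B(z,\tau))}\int_{\mathcal O(B(z,\tau))}(u^+)^rdw.
\]
The Hardy--Littlewood theorem in $L^2(dw)$ gives $\|\mathfrak m^{1/r}\|_{L^p(dw)}\leq C\|u^+\|_{L^p(dw)}$. Comparing with the scale $t+d(x,z)$ and using \eqref{eq:vol}, we get $\Gamma(t,x)\leq C(1+d(x,z)/t)^{\bN}\mathfrak m(z)$. If $K\geq\bN$, the same bound holds for $\Gamma^\sharp$, because $1+d(y,z)/s\leq\varrho(X,Y)(1+d(x,z)/t)$. We claim that
\begin{equation}\label{eq:peetre}
 |u(t,x)|^r\leq C(1+d(x,z)/t)^{\bN}\,\mathfrak m(z).
\end{equation}

In case (ii), Lemma~\ref{lem:interior} gives $|u|^r\leq C\Gamma$, and \eqref{eq:peetre} follows. In case (i) we use an argument from \cite{ST}. Let $\Phi=|u|^r$. From $u(t,\cdot)=H_{3t^2/4}u(t/2,\cdot)$ and \eqref{eq:heat} we get $|u|\leq C_K(\Phi^\sharp)^{(1-r)/r}\Gamma$. By Young's inequality, $\Phi\leq C_K'\Gamma+\frac12\Phi^\sharp$. Since $f$ is tempered, $\Phi^\sharp$ is finite for some $K=K(f)\geq\bN$. Lemma~\ref{lem:absorb} gives \eqref{eq:peetre} with a constant depending on $f$. Choosing $z$ with $\mathfrak m(z)<\infty$, we conclude that $\Phi^\sharp$ is finite already for $K=\bN$. Repeating the argument with this $K$ proves \eqref{eq:peetre} with a uniform constant.

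For $\phi\in\mathcal S(\RN)$ and $t>0$, let $\theta(s)=\langle f,H_{st^2}\phi\rangle$ in case (i), and $\theta(s)=\int u(st,\cdot)\phi\,dw$ in case (ii). Then, respectively,
\[
 \theta^{(n)}(s)=\int u(t\sqrt s,\cdot)\,(t^2\Delta_k)^n\phi\,dw,\qquad
 \theta^{(2n)}(s)=\int u(st,\cdot)\,(-t^2\Delta_k)^n\phi\,dw.
\]
In case (ii), \eqref{eq:decay} and Lemma~\ref{lem:taylor} show that the limit $f$ exists in $\mathcal S'$. In both cases $\theta(0+)=\langle f,\phi\rangle$.

Now take $\phi=\varphi_{t,x}$ with $|x-z|<t$. By \eqref{eq:Tbound} and \eqref{eq:peetre}, the displayed integrals are at most $C_ns^{-\bN/r}w(B(x,t))\mathfrak m(z)^{1/r}$ for $0<s\leq1$ and all $n\geq0$. Lemma~\ref{lem:taylor} gives $\mathcal Nf\leq C\mathfrak m^{1/r}$.
\end{proof}

The next lemma is the iteration of Coifman and Weiss \cite{CW}. The case $q=2$ is \cite[Proposition 6.1]{DHL2}.

\begin{lemma}\label{lem:CZ}
If $1\leq q<\infty$ and $q>p$, then $H^p_{{\rm CW},q}=H^p_{{\rm CW},\infty}$ with equivalent quasi-norms.
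\end{lemma}

\begin{proof}
Bounded atoms are $({\rm CW},p,q)$-atoms, so it suffices to decompose a $({\rm CW},p,q)$-atom $a$. By doubling we may use cubes instead of balls. Let $a$ be associated with $Q$, and put $\Lambda=\eps^{-1}w(Q)^{-1/p}$ with $0<\eps<1$. Let $Q_j$ be the maximal dyadic subcubes of $Q$ on which the $dw$-mean of $|a|^q$ exceeds $\Lambda^q$. These means are at most $C\Lambda^q$. Also $\sum w(Q_j)\leq\eps^qw(Q)$, and $|a|\leq\Lambda$ almost everywhere off $\bigcup Q_j$.

Let $\pi_j$ be the polynomial of degree at most $s_p$ for which $b_j=(a-\pi_j)\chi_{Q_j}$ has vanishing $dw$-moments up to degree $s_p$. Polynomials of that degree with norm $1$ in $L^2(Q_j,dw)$ are bounded on $Q_j$ by $Cw(Q_j)^{-1/2}$ \cite[Lemma 3.2]{DHL2}. Expanding in an orthonormal basis, we get $|\pi_j|\leq C\Lambda$ on $Q_j$.

Hence $a-\sum b_j$ is $C\eps^{-1}$ times a bounded atom, and $b_j$ is a $({\rm CW},p,q)$-atom multiplied by $\lambda_j=C\Lambda w(Q_j)^{1/p}$. We have $\sum\lambda_j^p\leq C\eps^{q-p}\leq1/2$ for a suitable $\eps$. Iterate this decomposition. The remainders tend to zero in $\mathcal S'$, since atoms form a bounded subset of $\mathcal S'$; the proof of this fact in \cite[Lemma 5.1]{DHL2} uses only the $L^1$ size of an atom. We obtain a series of bounded atoms whose coefficients are uniformly bounded in $\ell^p$.
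\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
By \eqref{eq:source} and Lemma~\ref{lem:CZ}, it suffices to prove the continuous inclusions
\[
 H^p_{{\rm CW},\infty}\subseteq H^p_{\max}\subseteq H^p(v\,dx)\subseteq H^p_{{\rm CW},q}
\]
for one $q>1$. The middle one is Proposition~\ref{prop:max}(i) combined with Lemma~\ref{lem:tent}.

For the first, let $a$ be a bounded atom associated with $B=B(x_0,r)$. Then $|H_ta|\leq w(B)^{-1/p}$ everywhere. If $D=d(x,x_0)\geq2r$, subtract from $h_t(x,\cdot)$ its Taylor polynomial of degree $s_p$ at $x_0$. By \eqref{eq:heat} and \eqref{eq:vol},
\[
 \sup_t|H_ta(x)|\leq C(r/D)^{s_p+1}w(B(x_0,D))^{-1}w(B)^{1-1/p}.
\]
Therefore $\|a\|_{H^p_{\max}}^p\leq C\sum_{j\geq0}2^{-jp(s_p+1)+j\bN(1-p)}\leq C$. This suffices, because $H_t$ acts termwise on series convergent in $\mathcal S'$.

For the last inclusion choose $q>1$ with $w\in A_{q'}$, that is, $\int_Bw^{1-q}dx\leq C|B|^qw(B)^{1-q}$. Apply (H2) with $s=s_p$. If $A$ is one of the resulting atoms and $a=A/w$, then $A\,dx=a\,dw$. So $a$ has the required vanishing moments, and
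\[
 \|a\|_{L^q(dw)}\leq Cv(B)^{-1/p}|B|\,w(B)^{1/q-1}\leq Cw(B)^{1/q-1/p}.\qedhere
\]
\end{proof}

For $f\in L^2(dw)$, the Dunkl transform shows that $F_f=(P_tR_Jf)_{|J|\leq m}$ is a conjugate system. It is bounded for $t\geq\eps>0$ and tends in $L^2(dw)$ to $F_f(0,\cdot)=(R_Jf)_{|J|\leq m}$ as $t\to0$.

\begin{corollary}\label{cor:poisson}
For $f\in L^2(dw)$ we have $\|Sf\|_{L^p(dw)}\asymp\|F_f^+\|_{L^p(dw)}\geq\|F_f(0,\cdot)\|_{L^p(dw)}$.
\end{corollary}

\begin{proof}
The bound for $F_f^+$ follows from (H1), Theorem~\ref{thm:A} and subordination. Conversely, if $F_f^+\in L^p(dw)$, then $\|f\|_{\HD}\leq C\|F_f^+\|_{L^p(dw)}$ by Proposition~\ref{prop:max}(ii), Lemma~\ref{lem:tent} and Theorem~\ref{thm:A}. Take $f_n\in\HH$ tending to $f$ in $\HD$, hence in $\mathcal S'$. Then $\Delta_kH_tf_n\to\Delta_kH_tf$ pointwise, and Fatou's lemma gives $\|Sf\|_{L^p(dw)}\leq\|f\|_{\HD}$.
\end{proof}

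\section{Perturbed Cauchy--Riemann systems}\label{sec:pert}

In this section we assume condition (a) of Theorem~\ref{thm:B}, and all integrals are taken with respect to Lebesgue measure. A \emph{perturbed system} on $(0,\tau)\times\Omega$ is a family $F=(u_J)_{|J|\leq m}$ of smooth $\mathbb C^\nu$-valued functions such that
\begin{gather}
 \Delta_{t,x}F=\sum_{j=1}^NA_j\partial_jF+A_0F,\label{eq:p2}\\
 \partial_tu_{jJ}-\partial_ju_J=A'_{jJ}F\quad(|J|<m),\qquad \partial_tu_\emptyset+\sum_{j=1}^N\partial_ju_j=A'_\emptyset F.\label{eq:p1}
\end{gather}
The coefficients are smooth matrix functions of $x$. We denote them collectively by $\mathcal A$, and $\|\mathcal A\|$ is their $C^{m+2}(\Omega)$ norm. Constants may depend on $\nu$ and on an upper bound for $\|\mathcal A\|$.

Interior elliptic estimates for \eqref{eq:p2}, with the iteration used in Lemma~\ref{lem:interior}, give
\begin{equation}\label{eq:schauder}
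 \rho^{|\beta|}\sup_W|\partial^\beta F|\leq C\Big(\frac1{|W|}\int_{2W}|F|^p\Big)^{1/p},\qquad|\beta|\leq m+2,
\end{equation}
for every ball $W\subset\mathbb R^{1+N}$ of radius $\rho\leq1$ such that $2W$ lies in the domain. If the coefficients are real analytic, so is every smooth solution of \eqref{eq:p2}. See \cite{Morrey} for the elliptic theory.

\subsection{A local maximal estimate}

\begin{lemma}\label{lem:local}
If a perturbed system $F$ is smooth on $[0,4)\times B(0,4)$, then
\[
 \int_{B(0,1)}\sup_{0<t<1}|F|^pdx\leq C\int_{B(0,4)}|F(0,x)|^pdx+C\int_0^4\!\!\int_{B(0,4)}t^{p}|F|^p\,dx\frac{dt}t.
\]
\end{lemma}

\begin{proof}
Denote the last double integral by $\mathcal I$. We cut $F$ off and correct the result to an exact Euclidean system. Take $\phi\in C_c^\infty((-2,2)\times B(0,2))$ equal to $1$ on $[0,1]\times B(0,1)$. With $\partial_J=\partial_{j_1}\cdots\partial_{j_l}$, put
\[
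 g_J=\phi u_J,\qquad e=\Delta_{t,x}g_\emptyset,\qquad e_J=\partial_t^{|J|}g_J-\partial_Jg_\emptyset.
\]
By \eqref{eq:p2}, $e$ involves only derivatives of $F$ of order at most $1$. We have $e_\emptyset=0$ and $e_{jJ}=\partial_t^{|J|}(\partial_tg_{jJ}-\partial_jg_J)+\partial_je_J$. So, by \eqref{eq:p1}, $e_J$ involves only derivatives of $F$ of order at most $|J|-1$.

Cover $\supp\phi\cap\{t>0\}$ by Whitney balls $W_i=B(X_i,t_i/8)$ with centers $X_i=(t_i,x_i)$ in that set, so that the balls $2W_i$ have bounded overlap. Let $(\eta_i)$ be a subordinate partition of unity with $|\partial^\beta\eta_i|\leq C_\beta t_i^{-|\beta|}$. Put $\lambda_i=t_i(|W_i|^{-1}\int_{2W_i}|F|^p)^{1/p}$. Then $\sum\lambda_i^pt_i^N\leq C\mathcal I$, and \eqref{eq:schauder} gives
\begin{equation}\label{eq:errors}
 |\partial^\beta(\eta_ie)|\leq C\lambda_it_i^{-2-|\beta|}\quad(|\beta|\leq m),\qquad|\eta_ie_J|\leq C\lambda_it_i^{-|J|}.
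\end{equation}
Fix an integer $n>N/p$. For $t\geq0$ put
\[
 \zeta_i(t,x)=\Big(1+\frac{t+|x-x_i|}{t_i}\Big)^{-1},\qquad Z=\sum_i\lambda_i\zeta_i^n.
\]
Since $p\leq1$, we have $\|Z^+\|_p^p\leq C\sum\lambda_i^pt_i^N\leq C\mathcal I$. Since $F$ is bounded on $\bigcup2W_i$, we have $\lambda_i=O(t_i)$, and the terms with $t_i\asymp2^{-j}$ contribute $O(2^{-j})$ to $Z$. So this series converges uniformly, and $Z(X)=O(|X|^{-n})$ at infinity.

Let $\tilde e_i$ be the combination of derivatives of order at most $n+m$ of the Dirac mass at $(-t_i,x_i)$ which has the same moments as $\eta_ie$ up to order $n+m$. Let $z_i$ be the convolution of $\eta_ie-\tilde e_i$ with the fundamental solution of $\Delta_{t,x}$. On $\{t\geq0\}$,
\begin{equation}\label{eq:zi}
 \Delta_{t,x}z_i=\eta_ie,\qquad|\partial^\beta z_i|\leq C\lambda_it_i^{-|\beta|}\zeta_i^{n+m}\quad(|\beta|\leq m).
\end{equation}
Indeed, rescale to $t_i=1$. Near $X_i$ the bound follows from \eqref{eq:errors}. Far from $X_i$ it follows from the vanishing moments and Taylor's formula for the fundamental solution.

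The function $V=g_\emptyset-\sum z_i$ is harmonic for $t>0$, continuous for $t\geq0$, and bounded by $|g_\emptyset|+CZ$. It is therefore the classical Poisson integral of $g=V(0,\cdot)$, and $g\in H^p(\RN)\cap L^1\cap L^2$. Let $I\psi(t,x)=-\int_t^\infty\psi(s,x)\,ds$. Taking Fourier transforms, we see that $V_J=I^{|J|}\partial_JV$ is the Poisson integral of $R^0_Jg$. Since $g_J=I^{|J|}\partial_t^{|J|}g_J$, the bounds \eqref{eq:errors} and \eqref{eq:zi} give
\[
 |g_J-V_J|=\Big|\sum_iI^{|J|}(\eta_ie_J+\partial_Jz_i)\Big|\leq CZ.
\]
In particular $|R_J^0g|\leq|g_J(0,\cdot)|+CZ^+$ almost everywhere. Now use the boundedness of $R_J^0$ on $H^p(\RN)$, and apply (a) to each component of $g$:
\[
 \sum_J\|g_J^+\|_p^p\leq C\|g\|_{H^p(\RN)}^p+C\mathcal I\leq C\sum_J\|R_J^0g\|_p^p+C\mathcal I\leq C\sum_J\|g_J(0,\cdot)\|_p^p+C\mathcal I.\qedhere
\]
\end{proof}

The error term can be weakened by a covering argument of the kind used by Simon \cite{Simon}.

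\begin{proposition}\label{prop:local}
Let $B'\Subset B$ be concentric balls, and let $\tau,K>0$. For every perturbed system $F$ smooth on $[0,\tau)\times B$,
\[
 \int_{B'}\sup_{0<t<\tau}|F|^pdx\leq C\Big(\int_B|F(0,x)|^pdx+\sup_{(0,\tau)\times B}t^K|F|^p\Big).
\]
\end{proposition}

\begin{proof}
Let $\gamma$ be the quantity in parentheses, and assume $\gamma<\infty$. Put $\mathfrak s(E)=\int_E\sup_{t<\tau}|F|^pdx$. After shrinking $B$ slightly we have $\mathfrak s(B)<\infty$. Call $B(y,\rho)$ admissible if $\rho\leq\min(1,\tau/4)$ and $B(y,8\rho)\subseteq B$.

Apply Lemma~\ref{lem:local} to $F(\rho t,y+\rho x)$; this rescaling does not increase $\|\mathcal A\|$. Split the double integral at $t=\theta\rho$, where $0<\theta<1$, and use $|F|^p\leq\gamma t^{-K}$ for $t\geq\theta\rho$. For admissible balls we get
\[
 \mathfrak s(B(y,\rho))\leq C\theta^p\,\mathfrak s(B(y,4\rho))+C_\theta\,\rho^{-K}\gamma.
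\]
The ball $B(y,4\rho)$ is covered by a bounded number of admissible balls of radius $\rho/2$. So the finite supremum $\Sigma$ of $\rho^K\mathfrak s(B(y,\rho))$ over admissible balls satisfies $\Sigma\leq C2^K\theta^p\Sigma+C_\theta\gamma$. For small $\theta$ this gives $\Sigma\leq C\gamma$. Finitely many admissible balls cover $B'$.
\end{proof}

\subsection{Uniqueness}
Call a perturbed system $F$ on a box $Q=(0,\tau)\times B$, with coefficients $\mathcal A$, \emph{null} if there are $L>0$ and perturbed systems $F_n$, smooth on $[0,\tau)\times B$ and with coefficients $\mathcal A_n$, such that
\[
 \sup_Qt^L|F|<\infty,\quad\sup_Qt^L|F_n-F|\to0,\quad\|F_n(0,\cdot)\|_{L^p(B)}\to0,\quad\mathcal A_n\to\mathcal A\text{ in }C^\infty(\overline B).
\]
For $p<1$, convergence in $L^p$ does not imply convergence of distributions, so it is not evident that $F$ has zero boundary values.

\begin{proposition}\label{prop:unique}
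A null system with real analytic coefficients vanishes identically.
\end{proposition}

\begin{proof}
By a smaller box we mean $(0,\tau')\times B'$ with $\tau'<\tau$ and $B'\Subset B$ concentric.

\emph{Step 1: if $F$ is null, then $(F,\partial_jF)$ is null on every smaller box.} Let $D_h$ be the difference quotient in $x_j$ with step $h$. The pair $(F_n,D_hF_n)$ is a perturbed system with $2\nu$ in place of $\nu$. Its coefficients consist of $\mathcal A_n$, a translate of $\mathcal A_n$, and $D_h\mathcal A_n$. By \eqref{eq:schauder}, on a smaller box we have $|\partial_jF|\leq Ct^{-L-1}$ and $|D_hF-\partial_jF|\leq Cht^{-L-2}$. It remains to let $h=h_n\to0$ so slowly that $h_n^{-1}\sup t^L|F_n-F|$ and $h_n^{-1}\|F_n(0,\cdot)\|_{L^p(B)}$ still tend to zero.

\emph{Step 2: $F$ is smooth up to $t=0$.} Proposition~\ref{prop:local} for $F_n$ and Fatou's lemma give $\sup_{t<\tau}|F|\in L^p_{\rm loc}(B)$. By \eqref{eq:schauder}, $F=O(t^{-N/p})$ on smaller boxes. This exponent does not depend on $L$. So Step 1 and induction give $\partial_x^\beta F=O(t^{-N/p})$ for every $\beta$. Equations \eqref{eq:p1} express $\partial_tF$ through $F$ and $\nabla_xF$, so all derivatives of $F$ obey the same bound. Integrating repeatedly in $t$, we find that they are all bounded on smaller boxes.

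\emph{Step 3: $F(0,\cdot)=0$.} Put $\eta=\|\mathcal A_n-\mathcal A_{n'}\|+1/n$. The pair $(\eta F_n,F_n-F_{n'})$ is a perturbed system. Its coefficients consist of $\mathcal A_n$, $\mathcal A_{n'}$ and $(\mathcal A_n-\mathcal A_{n'})/\eta$, and so they are uniformly bounded. By Proposition~\ref{prop:local}, $\int_{B'}\sup_t|F_n-F_{n'}|^pdx\to0$ as $n,n'\to\infty$. By Fatou's lemma, $\int_{B'}\sup_t|F_n-F|^pdx\to0$. Hence $F_n(0,\cdot)\to F(0,\cdot)$ in $L^p(B')$, and $F(0,\cdot)=0$.

By \eqref{eq:p1}, all derivatives of $F$ now vanish at $t=0$. The extension of $F$ by zero to $t<0$ is a smooth solution of \eqref{eq:p2}. It is analytic, and therefore zero.
\end{proof}

\section{Proof of the Riesz transform characterization}\label{sec:suff}

We continue to assume (a). As in \cite{Dz,ADH}, we treat a conjugate system $F$ together with its reflections. For $\sigma\in G$ define $F^\sigma$ by
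\[
 u^\sigma_{j_1\dots j_l}(t,x)=\sum_{i_1,\dots,i_l}\sigma_{i_1j_1}\cdots\sigma_{i_lj_l}\,u_{i_1\dots i_l}(t,\sigma x).
\]
This is again a conjugate system, and $|F^\sigma(t,x)|=|F(t,\sigma x)|$. The components of $F^\sigma(t,\sigma_\alpha x)$ are constant linear combinations of those of $F^{\sigma\sigma_\alpha}(t,x)$. Hence, by \eqref{eq:T}, $\mathbf F=(F^\sigma)_{\sigma\in G}$ is a perturbed system on $(0,\infty)\times\mathcal C$ with $\nu=|G|$. Its coefficients are fixed linear combinations of $\langle x,\alpha\rangle^{-1}$ and $\langle x,\alpha\rangle^{-2}$, $\alpha\in\mathcal R_+$.

The function $\Phi=|\mathbf F|^p$ is $G$-invariant. Take $K=\bN+1$ in \eqref{eq:rho}, and fix a ball $B_0\Subset\mathcal C\cap B(0,1)$. Call $F$ \emph{regular} if it is bounded and smooth on $[0,\infty)\times\RN$. For such $F$, let $\Gamma$ be the $G$-invariant function given by
\[
 \Gamma(t,x)=t^{-N}\int_{x+tB_0}\Phi(0,z)\,dz,\qquad x\in\overline{\mathcal C}.
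\]
It involves only boundary values at distance at least $ct$ from the walls.

\begin{lemma}\label{lem:key}
There is a constant $C$ such that $\Phi^\sharp\leq C\Gamma^\sharp$ for all regular conjugate systems.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:absorb} it suffices to show that $\Phi\leq C\Gamma+\frac12\Phi^\sharp$. Suppose that no $C$ works. After dilating and normalizing, we obtain regular systems $F_n$ and points $x_n\in\overline{\mathcal C}$ with
\[
 \Phi_n(1,x_n)=1,\qquad\Phi_n^\sharp(1,x_n)\leq2,\qquad\Gamma_n(1,x_n)\to0.
\]
Put $U_n(t,y)=\mathbf F_n(t,x_n+y)$. We have $\Phi_n\leq2\varrho((1,x_n),\cdot)^K$. By Lemma~\ref{lem:interior}, all derivatives of $U_n$ are locally bounded in $\mathbb R_+^{1+N}$, uniformly in $n$. Passing to a subsequence, we may assume that $U_n\to U$ in $C^\infty_{\rm loc}(\mathbb R^{1+N}_+)$ and that $\langle x_n,\alpha\rangle\to a_\alpha\in[0,\infty]$ for $\alpha\in\mathcal R_+$. Note that $|U(1,0)|=1$.

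Since $x_n+\mathcal C\subseteq\mathcal C$, each $U_n$ is a perturbed system on $(0,\infty)\times\mathcal C$. The coefficients converge in $C^\infty_{\rm loc}(\mathcal C)$ to combinations of the analytic functions $(a_\alpha+\langle y,\alpha\rangle)^{-1}$ and their squares, read as $0$ when $a_\alpha=\infty$.

On $(0,1)\times B_0$ we have $|U_n|\leq Ct^{-K/p}$, so $t^{1+K/p}|U_n-U|\to0$ uniformly there. Also $\int_{B_0}|U_n(0,y)|^pdy=\Gamma_n(1,x_n)\to0$. Thus $U$ is null on this box, and it vanishes there by Proposition~\ref{prop:unique}. By analyticity it vanishes on the connected set $(0,\infty)\times\mathcal C$. Since $0\in\overline{\mathcal C}$, continuity gives $U(1,0)=0$, a contradiction.
\end{proof}

\begin{theorem}\label{thm:global}
Assume {\rm(a)}. If $F$ is a regular conjugate system, or if $F=F_f$ with $f\in L^2(dw)$, then
\[
 \|F^+\|_{L^p(dw)}\leq C\|F(0,\cdot)\|_{L^p(dw)}.
\]
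\end{theorem}

\begin{proof}
For $x,z\in\mathcal C$ put $B_x=B(x,\delta(x)/4)$ and
\[
 \kappa(x,z)=\frac{\delta(z)^{K-N}}{(\delta(z)+|x-z|)^K}.
\]
We shall prove that
\begin{equation}\label{eq:star}
 \frac1{|B_x|}\int_{B_x}\Phi^+(y)\,dy\leq C\int_{\mathcal C}\kappa(x,z)\Phi(0,z)\,dz.
\end{equation}

First let $F$ be regular. Take $X=(t,x)$ with $t\geq\delta(x)$, $Y=(s,y)$ with $y\in\overline{\mathcal C}$, and $z\in y+sB_0$. Then $\delta(z)\geq cs$, and
\[
 \delta(z)+|x-z|\leq\delta(x)+2|x-z|\leq t+2s+2|x-y|\leq3s\,\varrho(X,Y).
\]
Hence $\varrho(X,Y)^{-K}s^{-N}\leq C\kappa(x,z)$. By Lemma~\ref{lem:key},
\begin{equation}\label{eq:high}
 \sup_{t\geq\delta(x)}\Phi^\sharp(t,x)\leq C\int_{\mathcal C}\kappa(x,z)\Phi(0,z)\,dz.
\end{equation}
This controls $\Phi(t,y)\leq2^K\Phi^\sharp(t,x)$ for $y\in B_x$ and $t\geq\delta(x)$.

For the remaining heights, dilate so that $\delta(x)=1$. The coefficients of $\mathbf F$ are then bounded in $C^{m+2}(2B_x)$, uniformly in $x$. Proposition~\ref{prop:local} gives
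\[
 \int_{B_x}\sup_{t<1}\Phi(t,y)\,dy\leq C\int_{2B_x}\Phi(0,z)\,dz+C\Phi^\sharp(1,x).
\]
Since $\kappa(x,\cdot)\geq c$ on $2B_x$, this and \eqref{eq:high} prove \eqref{eq:star}.

If $F=F_f$, apply \eqref{eq:star} to the regular systems $F(\eps+\cdot,\cdot)$ and let $\eps\to0$. The left side converges monotonically. On the right, $\Phi(\eps,\cdot)\to\Phi(0,\cdot)$ in $L^{2/p}(dw)$. Since $w(z)\geq\delta(z)^{\bN-N}$, we have $\kappa(x,z)/w(z)\leq C(\delta(x)+|x-z|)^{-\bN}$, and this function of $z$ lies in $L^r(dw)$ for all $r>1$. So \eqref{eq:star} holds in this case too.

Finally, integrate \eqref{eq:star} over $\mathcal C$ against $dw(x)$. A point $y\in\mathcal C$ lies in $B_x$ whenever $|x-y|<\delta(y)/5$, and then $\delta(x)\asymp\delta(y)$ and $w(x)\asymp w(y)$. So the left side gives at least $c\int_{\mathcal C}\Phi^+dw$. On the right, $w(x)\leq w(z)(1+|x-z|/\delta(z))^{\bN-N}$ and $K>\bN$, so $\int_{\mathcal C}\kappa(x,z)\,dw(x)\leq Cw(z)$. The theorem follows by $G$-invariance.
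\end{proof}

\begin{proof}[Proof that {\rm(a)} implies {\rm(b)} and {\rm(c)}]
Statement (b) follows from Theorem~\ref{thm:global} and Corollary~\ref{cor:poisson}.

Let $F\in\mathcal H^p_m$. By \eqref{eq:decay}, the systems $F(\eps+\cdot,\cdot)$ are regular. Theorem~\ref{thm:global} and monotone convergence give $\|F^+\|_{L^p(dw)}\leq C\|F\|_{\mathcal H^p_m}$. By Proposition~\ref{prop:max}(ii), Lemma~\ref{lem:tent} and Theorem~\ref{thm:A}, the boundary map is well defined and bounded from $\mathcal H^p_m$ to $\HD$. The space $\mathcal H^p_m$ is complete by \eqref{eq:decay} and Fatou's lemma. So, by Corollary~\ref{cor:poisson}, the map $f\mapsto F_f$ extends from $\HH$ to a bounded right inverse on $\HD$.

It remains to prove injectivity. By \eqref{eq:decay} and Lemma~\ref{lem:interior}, $u_\emptyset(t,\cdot)$ and its derivatives are bounded in $L^1(dw)$ for $t\geq\eps>0$. The Dunkl transform $\hat u(t,\xi)$ of $u_\emptyset(t,\cdot)$ thus solves $\partial_t^2\hat u=|\xi|^2\hat u$ and is bounded for $t\geq1$. Hence $\hat u=e^{-t|\xi|}\psi(\xi)$ with $\psi$ continuous. If $u_\emptyset(t,\cdot)\to0$ in $\mathcal S'$, then $\psi=0$, so $u_\emptyset=0$. By induction on $|J|$, \eqref{eq:CR} shows that $u_J$ is independent of $t$, and \eqref{eq:decay} forces $u_J=0$.
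\end{proof}

\section{Necessity of the Euclidean condition}\label{sec:nec}

We show that each of (b) and (c) implies
\begin{equation}\label{eq:apriori}
 \|f\|_{\HD}\leq C\sum_{|J|\leq m}\|R_Jf\|_{L^p(dw)},\qquad f\in\HH,
\end{equation}
and that \eqref{eq:apriori} implies (a). For (b) there is nothing to prove. The two propositions below therefore complete the proof of Theorem~\ref{thm:B}.

\begin{proposition}
Statement {\rm(c)} implies \eqref{eq:apriori}.
\end{proposition}

\begin{proof}
Write $\|\cdot\|$ for the quasi-norm of $L^p(dw)$. The systems $F=F_f$ with $f\in\HH$ form a dilation-invariant linear space. By (c) and Corollary~\ref{cor:poisson}, they satisfy $\|F^+\|^p\leq C_0\|F\|_{\mathcal H^p_m}^p$. Fix an integer $n\geq2C_0$. We apply this inequality to
\[
 F_\lambda(t,x)=\sum_{i=1}^n\lambda^{i\bN/p}F(\lambda^it,\lambda^ix)
\]
and let $\lambda\to\infty$.

Let $E$ be a compact annulus centered at $0$. For large $\lambda$ the sets $\lambda^{-i}E$ are disjoint. On $\lambda^{-i}E$, the maximal functions of all terms except the $i$th have $L^p(dw)$ quasi-norm tending to zero. As $E$ is arbitrary, $\liminf\|F_\lambda^+\|^p\geq n\|F^+\|^p$.

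By dominated convergence, $\|F(t,\cdot)\|$ tends to $\|F(0,\cdot)\|$ as $t\to0$, and to $0$ as $t\to\infty$. For each $t$, at most one of the numbers $\lambda^it$ lies in $(\lambda^{-1/2},\lambda^{1/2})$. Hence $\limsup\|F_\lambda\|^p_{\mathcal H^p_m}\leq\|F^+\|^p+n\|F(0,\cdot)\|^p$.

Together these bounds give $\|F^+\|^p\leq2C_0\|F(0,\cdot)\|^p$. Now use Corollary~\ref{cor:poisson}.
\end{proof}

\begin{proposition}
Inequality \eqref{eq:apriori} implies {\rm(a)}.
\end{proposition}

\begin{proof}
We magnify a neighborhood of a point $x_0\in\mathcal C$. Put $w_0=w(x_0)$, and define unitary maps $\mathcal U_\eps:L^2(dx)\to L^2(dw)$ by
\[
 \mathcal U_\eps g(x)=\eps^{-N/2}w(x)^{-1/2}g((x-x_0)/\eps).
\]
We claim that $\mathcal U_\eps^{-1}R_J\mathcal U_\eps\to R_J^0$ strongly as $\eps\to0$.

Let $D_j=-i\partial_j$, and consider the commuting self-adjoint operators $D_j^\eps=\mathcal U_\eps^{-1}\mathcal F^{-1}\eps\xi_j\mathcal F\mathcal U_\eps$. For $g\in C_c^\infty$, formula \eqref{eq:T} gives $\|D_j^\eps g-D_jg\|_2=O(\eps)$, uniformly over bounded translates of $g$. By Duhamel's formula, $e^{isD_j^\eps}\to e^{isD_j}$ strongly. By Fourier inversion, $\psi(D^\eps)\to\psi(D)$ strongly for $\psi\in\mathcal S(\RN)$. The symbol $r_J$ of $R_J$ is homogeneous of degree $0$, so $\mathcal U_\eps^{-1}R_J\mathcal U_\eps=r_J(D^\eps)$. If $g=\psi(D)g$ with $\psi\in C_c^\infty(\RN\setminus\{0\})$, then
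\[
 r_J(D^\eps)g=r_J(D^\eps)\big(\psi(D)-\psi(D^\eps)\big)g+(r_J\psi)(D^\eps)g\to R_J^0g.
\]
Such $g$ are dense in $L^2$, and the claim follows.

Let $g\in C_c^\infty$ have vanishing Lebesgue moments up to degree $s_{p/2}$. These functions are dense in $H^p(\RN)$, and both sides of (a) are continuous in the $H^p$ quasi-norm. So it suffices to prove (a) for them. Put $f_\eps(x)=g((x-x_0)/\eps)/w(x)$. The associated distribution is $g((x-x_0)/\eps)\,dx$. By Theorem~\ref{thm:A} and Fatou's lemma,
\begin{equation}\label{eq:lower}
 \liminf_{\eps\to0}\eps^{-N}\|f_\eps\|^p_{\HD}\geq c\,w_0^{1-p}\|g\|_{H^p(\RN)}^p.
\end{equation}
By the claim, $(w^{1/2}R_Jf_\eps)(x_0+\eps\,\cdot)\to w_0^{-1/2}R_J^0g$ in $L^2(dx)$. So, with $B_\eps=B(x_0,\Lambda\eps)$,
\begin{align*}
 \eps^{-N}\int_{B_\eps}|R_Jf_\eps|^pdw&\to w_0^{1-p}\int_{|y|<\Lambda}|R_J^0g|^pdy,\\
 \eps^{-N}\int_{B_\eps^c}|R_Jf_\eps|^2dw&\to w_0^{-1}\int_{|y|\geq\Lambda}|R_J^0g|^2dy.
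\end{align*}
For small $\eps$, the function $f_\eps$ is $O(\eps^{2N/p})$ times a $({\rm CW},p/2,\infty)$-atom. Theorem~\ref{thm:A} and (H1), with exponent $p/2$, give $\eps^{-N}\int|R_Jf_\eps|^{p/2}dw=O(1)$. On $B_\eps^c$, apply H\"older's inequality between the exponents $p/2$ and $2$. Letting $\eps\to0$ and then $\Lambda\to\infty$, we obtain
\[
 \eps^{-N}\|R_Jf_\eps\|_{L^p(dw)}^p\to w_0^{1-p}\|R_J^0g\|_{L^p(dx)}^p.
\]
With \eqref{eq:apriori} and \eqref{eq:lower}, this proves (a).
\end{proof}

\section{Below the Stein--Weiss exponent}\label{sec:below}

This section is Euclidean: $k\equiv0$, and $d(x,y)$ is replaced by $|x-y|$ in \eqref{eq:rho}. Let $N\geq2$ and $p_*=(N-1)/N$. For a real symmetric traceless matrix $M$ of size $N+1$ and a unit vector $e$,
\begin{equation}\label{eq:kato}
 |M|^2-(2-p_*)|Me|^2=p_*|b|^2+|M^\circ|^2\geq0.
\end{equation}
Here $|M|$ is the Hilbert--Schmidt norm, $b$ is the component of $Me$ orthogonal to $e$, and $M^\circ$ is the traceless part of the compression of $M$ to $e^\perp$. The expression vanishes only when $M$ is a multiple of ${\rm Id}-(N+1)e\otimes e$.

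If $F$ is the gradient of a real harmonic function and $F\neq0$, then $\Delta|F|^{p_*}$ equals $p_*|F|^{p_*-2}$ times \eqref{eq:kato}, with $M=\nabla F$ and $e=F/|F|$. So $|F|^{p_*}$ is subharmonic \cite{SW}. We exploit the rigidity of the case of equality.

\begin{proposition}\label{prop:below}
There is $\eps_N>0$ such that {\rm(a)} holds with $m=1$ for $p_*-\eps_N<p\leq p_*$.
\end{proposition}

\begin{proof}
Let $p_*/2\leq p\leq p_*$. By density it suffices to consider real $g\neq0$ with $\hat g\in C_c^\infty(\RN\setminus\{0\})$. Then $F=F_g$ is a nonconstant harmonic gradient, rapidly decreasing with all its derivatives. For $X=(t,x)$ let $W_X=B(X,t/2)$, and define
\begin{gather*}
 A(X)=\sup_{W_X}|F-F(X)|,\qquad\mathcal E=A^2(|F|+A)^{p-2},\\
 \Theta(X)=\frac1{|W_X|}\int_{W_X}|F|^p-|F(X)|^p.
\end{gather*}
Write $[\psi]=\iint\psi\,dx\,dt/t$. We have $0<\mathcal E\leq A^p$, $|\Theta|\leq A^p$ and $[A^p]<\infty$.

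\emph{Step 1: reduction.} Frullani's formula, applied to $t\mapsto\|F(t,\cdot)\|_p^p$, gives $[\Theta]=c_N\|F(0,\cdot)\|_p^p$. Here $c_N$ is the mean of $-\log(1+s)$ over the ball $|(s,y)|<1/2$, which is positive by Jensen's inequality.

Let $F^*$ be the nontangential maximal function of $F$. Since $t|\nabla F|\leq CA$ and $|F|+A\leq3F^*$,
\[
 \int_0^\infty t|\nabla F|^2dt\leq C(F^*)^{2-p}\int_0^\infty\mathcal E\,\frac{dt}t.
\]
H\"older's inequality and the square function and maximal characterizations of $H^p(\RN)$ \cite{FS} give $\|g\|_{H^p}^p\leq C_p\|g\|_{H^p}^{p(1-p/2)}[\mathcal E]^{p/2}$, that is, $\|g\|_{H^p}^p\leq C_p[\mathcal E]$. It thus suffices to prove that $[\mathcal E]\leq C[\Theta]$ for all $F$ and all $p$ close to $p_*$. Suppose that this fails. Then there are $p_i\to p_*$ and $F_i$ with $[\Theta_i]=o([\mathcal E_i])$.

\emph{Step 2: $\Theta\geq-C(p_*-p)\mathcal E$.} By homogeneity assume $|F(X)|+A(X)=1$, so that $\mathcal E(X)=A(X)^2$. Put $\psi(\zeta)=|\zeta|^p-|\zeta|^{p_*}$. By subharmonicity of $|F|^{p_*}$, the number $\Theta(X)$ is at least the mean of $\psi(F)-\psi(F(X))$ over $W_X$. If $A(X)>1/4$, use the bound $|\psi|\leq C(p_*-p)$ on the unit ball. Otherwise use Taylor's formula: the linear term has mean zero, and $|\nabla^2\psi|\leq C(p_*-p)$ for $1/2\leq|\zeta|\leq1$.

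Consequently $[|\Theta_i|]\leq\eta_i[\mathcal E_i]$ for some positive numbers $\eta_i\to0$.

\emph{Step 3: choice of a base point.} For $\psi\geq0$ and $j\geq1$ put
\begin{align*}
 \psi^\flat(X)&=\iint\varrho(X,Y)^{-N-1}\psi(Y)\,\frac{dy\,ds}{s^{N+1}},\\
 \mathcal T_j\mathcal E(t,x)&=\mathcal E(t,x)\int_{|y-x|<2^jt}\frac{\mathcal E(2^jt,y)}{\int_{|z-y|<2^jt}\mathcal E(t,z)\,dz}\,dy.
\end{align*}
By Fubini's theorem, $[\psi^\flat]=C[\psi]$ and $[\mathcal T_j\mathcal E]=[\mathcal E]$. Hence there is a point at which
\begin{equation}\label{eq:point}
 \mathcal E_i^\flat+\eta_i^{-1}|\Theta_i|^\flat+\sum_{j\geq1}j^{-2}\,\mathcal T_j\mathcal E_i\leq C\mathcal E_i,
\end{equation}
with $C$ independent of $i$. After a translation, a dilation and a normalization of $F_i$, this point is $X_0=(1,0)$ and $|F_i(X_0)|+a_i=1$, where $a_i=A_i(X_0)$. Then $\mathcal E_i(X_0)=a_i^2$.

\emph{Step 4: compactness.} For $Z=(s,z)$, let $W=B(Z,s/16)$ and $L_i=s\sup_W|\nabla F_i|$. On $W$ we have $A_i\geq cL_i$ and $|F_i|\leq|F_i(Z)|+L_i$. The first term of \eqref{eq:point} therefore gives
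\[
 L_i^2(|F_i(Z)|+L_i)^{p_i-2}\leq C_Za_i^2.
\]
If $F_i(Z)$ is bounded in $i$, it follows that $L_i=O(a_i)$, and so $F_i$ is bounded on $W$. Moving along chains of such balls from $X_0$, we see that $V_i=(F_i-F_i(X_0))/a_i$ is locally bounded.

Pass to a subsequence along which $V_i\to V$ locally uniformly, $a_i\to a$, and $F_i(X_0)\to e$. The harmonic gradient $V$ is nonconstant, since $V(X_0)=0$ and $\sup_{W_{X_0}}|V|=1$. The functions $\mathcal E_i/a_i^2$ converge locally uniformly to a positive function $\mathcal E_\infty$. By \eqref{eq:point},
\begin{equation}\label{eq:limit}
 \Theta_i/a_i^2\to0\ \text{ in }L^1_{\rm loc},\qquad\mathcal T_j\mathcal E_\infty(X_0)\leq Cj^2\quad(j\geq1).
\end{equation}

\emph{Step 5: rigidity.} We use the elementary fact that if a vector field on a connected open set has Jacobian $\phi\,{\rm Id}$, then $\phi$ is constant.

Suppose that $a>0$, and put $F=e+aV$. By \eqref{eq:limit}, the subharmonic function $|F|^{p_*}$ has the mean value property on every $W_X$. So it is harmonic, and hence positive. Thus \eqref{eq:kato} vanishes for the matrix $\nabla F$ and the vector $F/|F|$. Direct differentiation now shows that $|F|^{-(N+1)/N}F$ has a scalar Jacobian. Therefore $F=c(X-P)|X-P|^{-N-1}$, with $c\neq0$ and $P\notin\mathbb R^{1+N}_+$. It follows that $\mathcal E_\infty\asymp t^2|X-P|^{-N-1}$. Since $\mathcal E_\infty(1,\cdot)$ is integrable, $\mathcal T_j\mathcal E_\infty(X_0)\geq c'2^j$ for large $j$. This contradicts \eqref{eq:limit}.

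Suppose that $a=0$. Then $|e|=1$. By Taylor's formula, $\Theta_i(X)/a_i^2$ tends to the mean of $q-q(X)$ over $W_X$, where
\[
 q=\tfrac{p_*}2\big(|V|^2-(2-p_*)\langle V,e\rangle^2\big).
\]
By \eqref{eq:kato}, $q$ is subharmonic, and by \eqref{eq:limit} it is harmonic. So \eqref{eq:kato} vanishes for $\nabla V$ and $e$, and $V-\frac{N+1}N\langle V,e\rangle e$ has a scalar Jacobian. Hence $V$ is affine and $\mathcal E_\infty=t^2$. Then $\mathcal T_j\mathcal E_\infty(X_0)=4^j$, which again contradicts \eqref{eq:limit}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:C}]
For $p>(N-1)/(N+m-1)$, condition (a) is the classical consequence of the subharmonicity theorems of Stein--Weiss \cite{SW} and Calder\'on--Zygmund \cite{CZ}; see \cite{FS}. The remaining exponents in (ii) are covered by Proposition~\ref{prop:below}. Now apply Theorem~\ref{thm:B}.
\end{proof}

\end{document}
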